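\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pyr}{\operatorname{pyr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{con}{Convention}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\begin{document}

\title{Convex Bipolar Tilings of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is about cutting a convex polytope into convex bipolar
polytopes, one at each vertex, which have a common interior pole. For a
simple polytope the pieces are combinatorial cubes. Pavl\'{\i}k asked
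whether every polytope has such a tiling. He showed that every
combinatorial type of dimension three has a realization with one, and
left the higher dimensions open. We show that there are simple
$3$-polytopes with no such tiling, and that in every dimension $d\geq 4$
there are combinatorial types none of whose realizations has one. Both
bounds on the dimension are sharp. The tilings are not assumed to be
face-to-face. The four-dimensional result strengthens the theorem of
Dobbins that some $4$-polytope has no antiprism, and its proof is
independent of that theorem.
\end{abstract}

\maketitle

\section{Introduction}

A triangle can be cut into three convex quadrilaterals, and a
tetrahedron into four convex hexahedra, one for each vertex.
Combinatorially, any polytope $P$ can be cut up in the same way: choose a
point in each face, form the barycentric subdivision, and give each
vertex $v$ its star. The piece at $v$ then has one face for each
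interval in the lattice of faces of $P$ containing $v$. When $P$ is
simple, this is the standard subdivision of $P$ into cubes (see
\cite{BP}). In this paper, we ask whether there are pieces of these
combinatorial types which are convex.

Following Pavl\'{\i}k \cite{P1}, we call a convex polytope bipolar if its
faces correspond to the intervals of a face lattice. The two ends of the
lattice give two vertices, called the poles. By a \emph{bipolar tiling}
of a $d$-polytope $P$ we mean an interior point $B$ of $P$, together with
a convex $d$-polytope $C_v$ for each vertex $v$ of $P$, such that:
\begin{enumerate}
\item $C_v$ is bipolar, with poles $v$ and $B$.
\item The $C_v$ have pairwise disjoint interiors, and their union is $P$.
\end{enumerate}

An inner product sometimes provides such a tiling. If the orthogonal
projection of $B$ onto the affine span of each face lies in the relative
interior of that face, $P$ is called perfectly centered about $B$ (see
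\cite{Br}), and the projections are the vertices of a bipolar tiling
\cite[Theorem 6.5]{P2}. Every combinatorial type of $3$-polytope has a
realization with a bipolar tiling \cite[Theorem C]{P1}. In
\cite[Section 7]{P1}, Pavl\'{\i}k asks whether every polytope has a
bipolar tiling, and notes that in dimension at least four the question is
open for the combinatorial types which have no perfectly centered
realization. We settle both forms of the question. The answers are as
follows:
\begin{enumerate}
\item Every $d$-polytope has a bipolar tiling if and only if $d\leq 2$.
In dimension three there are counterexamples which are combinatorial
prisms.
\item Every combinatorial type of $d$-polytope has a realization with a
bipolar tiling if and only if $d\leq 3$.
\end{enumerate}

The closest earlier result is due to Dobbins \cite{Do}. Answering a
question of Lindstr\"om \cite{Li}, he constructed a $4$-polytope with no
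antiprism; equivalently, the intervals of its face lattice are not the
faces of any polytope. For $d\geq 5$, statement (2) can be deduced from
his theorem and our Lemma 3.1, by using his polytope as a vertex figure.
No such argument is available for $d=3$ or $d=4$, because every polytope
of dimension at most three has an antiprism. In these dimensions we have
to study how the tiles fit together. We show that along a
$2$-dimensional face of a suitable $3$-dimensional face, a tiling singles
out at most two lines complementary to that face, and that so few lines
cannot serve all the edges which leave it. (A related problem in the
plane, that of drawing the dual of a given subdivision with straight
edges, was studied by Bern and Gilbert \cite{BG}.)

Sections 2--4 describe a bipolar tiling near the faces of dimension at
most two. In section 5 we derive a necessary condition on any prismoid
which occurs as a face, and in section 6 we show that this condition
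fails for prismoids close to the convex hull of a circle and an ellipse.
Section 7 proves statement (1). In sections 8 and 9 we construct a
$4$-polytope with a $2$-face which is projectively regular in every
realization, and in section 10 we use it to prove statement (2). Section
11 explains the connection with antiprisms.

\section{Preliminaries}

All polytopes are convex. For general background, see \cite{Z}. If $F$
and $G$ are faces of a polytope, $F\vee G$ denotes the smallest face
containing both. We write $\pyr(F)$ for a pyramid over $F$.

We often pass from a polytope in $\R^d$ to the cone over it in
$\R^{d+1}$, placing $\R^d$ at $x_0=1$. A \emph{projective equivalence} of
polytopes is a map induced by a linear isomorphism of the corresponding
cones. Let
$$\g(\theta)=(1,\cos\theta,\sin\theta).$$
Any three of these vectors, for angles distinct modulo $2\pi$, are
linearly independent. Let $G_n$ be the regular $n$-gon whose $j$-th
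vertex is $\g(2\pi j/n)$, for $j\in\Z/n\Z$. An $n$-gon with vertices
labelled by $\Z/n\Z$ is \emph{projectively regular} if there is a
projective equivalence between it and $G_n$ which respects the labels.

Let $d\geq 2$, and let $\mathcal{L}$ be the face lattice of a
$(d-1)$-polytope, with least element $\hat 0$ and greatest element
$\hat 1$. A $d$-polytope $C$ is \emph{bipolar}, with lattice
$\mathcal{L}$, if its non-empty faces, ordered by inclusion, are
isomorphic to the intervals of $\mathcal{L}$, ordered by inclusion. The
\emph{poles} are the vertices $[\hat 0,\hat 0]$ and $[\hat 1,\hat 1]$.
Replacing $\mathcal{L}$ by its dual exchanges the poles. The facets of
$C$ are the intervals $[a,\hat 1]$ with $a$ an atom and $[\hat 0,c]$ with
$c$ a coatom, so each facet contains exactly one pole. (Bipolar polytopes
are defined by axioms in \cite{P1}; the description we use is provided by
Theorems A and B there. They are also called interval polytopes, and
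their duals are called antiprisms.)

A bipolar polygon is a quadrilateral with two opposite vertices as poles.
More generally, if $\mathcal{L}$ is Boolean, then $C$ is a combinatorial
cube.

\begin{ex}[Polygons] Let $P$ be a polygon and $B$ any interior point.
Orient the boundary of $P$, and on each edge $e$ choose a point $x_e$ in
the relative interior, close to the initial endpoint. If $e'$ follows
$e$, the angle from $x_e$ to $x_{e'}$, as seen from $B$, is close to the
angle subtended by $e$, so it is less than $\pi$. The segments from $B$
to the $x_e$ therefore cut $P$ into convex quadrilaterals, which form a
bipolar tiling. \end{ex}

We shall use the following observation twice.

\begin{lemma} Suppose that finitely many convex polygons, possibly
unbounded, have disjoint interiors and cover a neighbourhood of a point
$z$ in the plane. Suppose that $z$ is a vertex of at least one of them.
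Then the angles at $z$ of those which have $z$ as a vertex add up to
$\pi$ or to $2\pi$. If they add up to $\pi$, then $z$ lies in the
relative interior of a side of one of the other polygons. \end{lemma}

\begin{proof} Any other polygon containing $z$ has $z$ in the relative
interior of a side, and occupies an angle of $\pi$ there. There is room
for at most one such polygon. \end{proof}

\section{The Tiles Near Vertices and Edges}

\begin{con} In sections 3--5, $P$ is a polytope of dimension $d\geq 3$
with a fixed bipolar tiling $\{C_v\}$, with common pole $B$. We do not
assume that two tiles meet in a common face. \end{con}

Let $L_v$ be the cone with apex $B$ generated by $C_v$. It is cut out by
the inequalities of those facets of $C_v$ which contain $B$. Since $L_v$
and $C_v$ agree near $B$, the cones $L_v$ have pairwise disjoint
interiors. Each of them is the closure of its interior. It follows that a
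point in the interior of a union of some of the $L_v$ belongs to none of
the others.

\begin{lemma} The vertex $v$ lies in the interior of $L_v$, and in no
tile other than $C_v$. The polytopes $C_v$ and $P$ agree in a
neighbourhood of $v$. \end{lemma}

\begin{proof} No facet of $C_v$ contains both poles, so $v$ is interior
to $L_v$. Hence $v$ is in no other $L_u$, and in no other tile. The tiles
are closed and cover $P$, which gives the last statement. \end{proof}

Thus the faces of $C_v$ containing $v$ are the sets $C_v\cap F$, where
$F$ is a face of $P$ containing $v$, and the lattice of $C_v$ is
identified with the lattice of these faces $F$. For
$v\in F\subseteq G$, write $[F,G]_v$ for the corresponding face of $C_v$,
and write $x_{v,F}$ for the vertex $[F,F]_v$. So $x_{v,v}=v$,
$x_{v,P}=B$, and $C_v\cap G=[v,G]_v$. In particular, for faces $F$ and
$G$ containing $v$, the point $x_{v,F}$ lies in $G$ if and only if
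$F\subseteq G$. This has the following consequence, for any face $F$ of
$P$:
\begin{equation}
\text{if $x_{u,G}$ is in the relative interior of $F$, then $G=u\vee F$.}
\end{equation}
Indeed, $x_{u,G}\in G$ gives $F\subseteq G$, and $x_{u,G}\in u\vee F$
gives $G\subseteq u\vee F$.

The facets of $C_v$ containing $B$ are the $[e,P]_v$, where $e$ is an
edge of $P$ containing $v$. Let $H_{v,e}$ be the hyperplane spanned by
this facet. A point in the relative interior of $[F,G]_v$ lies on
$H_{v,e}$ if and only if $e\subseteq F$.

\begin{lemma} Let $e$ be an edge of $P$ with endpoints $v$ and $w$. Then
$x_{v,e}=x_{w,e}$ and $H_{v,e}=H_{w,e}$, and no tile other than $C_v$ and
$C_w$ meets $e$. \end{lemma}

\begin{proof} Let $u$ be a third vertex. Then $C_u\cap e$ is a face of
$C_u$, and by Lemma 3.1 it lies in the relative interior of $e$. By (1)
it has at most one vertex, so it is at most a point. The closed segments
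$C_v\cap e$ and $C_w\cap e$ therefore cover $e$. The first of them runs
from $v$ to $x_{v,e}$. All its points except $x_{v,e}$ are interior to
$L_v$, so they are not in $C_w$. Hence $x_{v,e}=x_{w,e}$.

Near this point, $L_v$ and $L_w$ are half-spaces bounded by $H_{v,e}$ and
$H_{w,e}$. Their interiors are disjoint, so they are complementary. Thus
$H_{v,e}=H_{w,e}$, and $e$ lies in the interior of $L_v\cup L_w$, so it
meets no other tile. \end{proof}

From now on we write $x_e$ and $H_e$. Note that $x_e$ is in the relative
interior of $e$.

\section{A Two-Dimensional Face Has at Most Two Centres}

Let $T$ be a $2$-face of $P$. If $v$ is a vertex of $T$, and $e$ and $e'$
are the edges of $T$ at $v$, then $C_v\cap T$ is a quadrilateral with
vertices $v$, $x_e$, $x_{v,T}$, $x_{e'}$. We call the points $x_{v,T}$
the \emph{centres} of $T$. The point $x_{v,T}$ is not on $e$ or $e'$, and
by Lemma 3.2 it is not on any other edge, so it is in the relative
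interior of $T$.

\begin{lemma} If $u$ is a vertex of $P$ not in $T$, then $C_u\cap T$ is
empty or is the single point $x_{u,u\vee T}$. The quadrilaterals
$C_v\cap T$, for $v\in T$, tile $T$. \end{lemma}

\begin{proof} By Lemma 3.2, the face $C_u\cap T$ of $C_u$ lies in the
relative interior of $T$, so the first statement follows from (1). The
quadrilaterals therefore cover $T$. The relative interior of $C_v\cap T$
is contained in the interior of $L_v$, so they do not overlap.
\end{proof}

\begin{prop} The angles of the quadrilaterals $C_v\cap T$ at the points
$x_{v,T}$ add up to $2\pi$. Either $T$ has a single centre, or it has two
centres and the angles at each of them add up to $\pi$. \end{prop}

\begin{proof} Let $T$ have $n$ vertices. The angles of the $n$
quadrilaterals add up to $2n\pi$. The vertices of $T$ account for
$(n-2)\pi$, and the points $x_e$ account for $n\pi$. This leaves $2\pi$.
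Now apply Lemma 2.1 at each centre. \end{proof}

\section{Four Lines for a Prismoid}

By a \emph{prismoid} we mean a $3$-polytope $Q$ with two disjoint facets
$T$ and $T'$, its \emph{bases}, which together contain all its vertices.
The edges joining $T$ to $T'$ are called \emph{lateral}. Every vertex
lies on a lateral edge.

We say that $Q$ satisfies the \emph{four line condition} if there are
four lines in $\aff Q$ with the following property: for every lateral
edge $vw$, with $v\in T$ and $w\in T'$, and every point $m$ of this edge,
there is a plane in $\aff Q$ which
\begin{enumerate}
\item[(i)] contains $m$ and one of the four lines, and
\item[(ii)] meets an edge of $T$ containing $v$, or an edge of $T'$
containing $w$.
\end{enumerate}

\begin{theorem} Let $P$ have a bipolar tiling, and let $Q$ be a face of
$P$ which is a prismoid. Suppose that $u\vee Q$ has dimension four for
every vertex $u$ of $P$ not in $Q$. Then $Q$ satisfies the four line
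condition. \end{theorem}

The hypothesis on $u\vee Q$ holds if $P=Q$, if $P$ has dimension four, or
if $P$ is an iterated pyramid over a $4$-polytope which has $Q$ as a
facet.

\begin{proof}
First, we check that $Q$ is covered by the tiles of its own vertices. If
$u\notin Q$, then $C_u\cap Q$ is a face of the $4$-polytope
$[u,u\vee Q]_u$, and does not contain $u$. If it had dimension three, it
would be $[e,u\vee Q]_u$ for some edge $e$ containing $u$. This is
impossible, because $x_e\notin Q$. So $C_u\cap Q$ has dimension at most
two, and the remaining tiles cover $Q$.

Let $v$ be a vertex of $T$, and let $e$ and $e'$ be the edges of $T$ at
$v$. Define the \emph{axis} of $v$ to be the line spanned by the edge
$[T,Q]_v$. It lies in $H_e\cap H_{e'}\cap\aff Q$, and it meets $\aff T$
only in the centre $x_{v,T}$. Let $W_v\subset\aff Q$ be the wedge cut out
by the two half-spaces which are bounded by $H_e$ and $H_{e'}$ and
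contain $v$. Then $W_v$ contains $C_v\cap Q$, and its edge is the axis of
$v$. Near $x_{v,T}$, the cone $L_v$ is cut out by these two half-spaces
alone. Consequently, the wedges of two vertices with the same centre have
disjoint interiors in $\aff Q$.

We need the following lemma:

\begin{lemma} The vertices of $T$ have at most two distinct axes.
\end{lemma}

\begin{proof}
Choose an affine height function on $\aff Q$ which is zero on $T$ and
positive on the rest of $Q$. Write
$$W_v=x_{v,T}+K_v+\R t_v,$$
where $K_v$ is the plane sector generated by $(C_v\cap T)-x_{v,T}$, and
$t_v$ is the vector along the axis which increases the height by one. Fix
a centre $z$, and consider the vertices $v$ with $x_{v,T}=z$. Slicing
their wedges at heights $1$ and $-1$, we see that the sectors $K_v+t_v$
have disjoint interiors, and so do the sectors $K_v-t_v$. By Proposition
4.1, there are two cases.

Suppose that $T$ has two centres. By Lemma 2.1, $z$ is in the relative
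interior of a side $[f,T]_s$ of another quadrilateral, where $f$ is an
edge of $T$. Near $z$, the cone $L_s$ is a half-space bounded by $H_f$.
All the wedges under consideration lie on the other side of $H_f$, so
their axes lie in $H_f$. The differences $t_v-t_{v'}$ are therefore
parallel to the line $\ell=H_f\cap\aff T$. The sectors $K_v$ tile a
half-plane whose boundary is parallel to $\ell$, and two consecutive
sectors $K_v$ and $K_{v'}$ share a ray which is not parallel to $\ell$.
If $t_v\neq t_{v'}$, then translation by one of the vectors
$\pm(t_v-t_{v'})$ pushes $K_v$ across this ray, into the interior of
$K_{v'}$. This contradicts the disjointness at height $1$ or at height
$-1$. So there is just one axis for each of the two centres.

Now suppose that $z$ is the only centre. We claim that $z\notin C_u$ for
every vertex $u$ of $T'$. Otherwise, $z=x_{u,Q}$ by Lemma 4.1. Let $f$ be
a lateral edge at $u$, and let $v\in T$ be its other endpoint. Then
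$x_{u,Q}\in H_f$, because $f\subseteq Q$, while $x_{v,T}\notin H_f$,
because $f\not\subseteq T$. Both points equal $z$, so we have a
contradiction.

It follows that the wedges $W_v$ cover a neighbourhood of $z$ in $Q$.
Since they are cones with apex $z$, they cover the plane at height $1$.
Thus the sectors $K_v+t_v$ tile a plane. Their angles add up to $2\pi$,
so by Lemma 2.1 they have at most two distinct vertices $t_v$. This
proves the lemma.
\end{proof}

The same argument applies to $T'$. For our four lines we take the axes of
the vertices of $T$ and of $T'$, with repetitions if necessary.

Let $m$ be a point of a lateral edge $vw$. By Lemma 3.2, $m$ lies in
$C_v$ or in $C_w$, and by symmetry we may assume that it lies in $C_v$.
Write $W_v=\{h\geq 0,\ h'\geq 0\}$, where $h$ and $h'$ are affine
functions on $\aff Q$ which vanish on $H_e$ and $H_{e'}$ respectively. If
$m$ is on the axis of $v$, the plane $\{h=0\}$ satisfies (i) and (ii).
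Otherwise, $h'(m)h-h(m)h'$ defines a plane through $m$ and the axis. This
function is non-positive at $x_e$ and non-negative at $x_{e'}$, so the
plane meets $e\cup e'$, as required.
\end{proof}

\section{Prismoids Which Approximate Two Conics}

When the edges of the bases are short, the four line condition says
roughly that every lateral edge is almost coplanar with one of four
lines. In this section we turn this into an obstruction. We shall need to
apply it to prismoids whose bases are known only up to projective
equivalence, each one separately, so we make no assumption about the
relative position of the bases.

Define $\phi:\R/2\pi\Z\rightarrow\R/2\pi\Z$ by letting $\phi(\theta)$ be
the argument of the vector $(\cos\theta,2\sin\theta)$. This is an
analytic bijection. Its fixed points are exactly the four multiples of
$\pi/2$.

Let $Q_n\subset\R^3$ be prismoids with bases $T_n$ and $T_n'$, where $n$
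runs through an infinite set of positive integers. We call this sequence
\emph{twisted} if there are polygons $F_n$ and $F_n'$ in $\R^2$, and
projective equivalences $F_n\rightarrow T_n$ and $F_n'\rightarrow T_n'$,
with the following properties:
\begin{enumerate}
\item[(i)] $F_n$ and $F_n'$ converge to the unit disc in the Hausdorff
metric.
\item[(ii)] For each $\theta$, one can choose a lateral edge
$e_n(\theta)$ of each $Q_n$ so that its endpoints, viewed in $F_n$ and
$F_n'$, converge to $\g(\theta)$ and $\g(\phi(\theta))$ respectively.
\end{enumerate}
Since the circle contains no segment, (i) implies that the greatest
length of an edge of $F_n$ or $F_n'$ tends to zero.

\begin{theorem} In a twisted sequence, only finitely many of the
prismoids satisfy the four line condition. \end{theorem}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that they all
satisfy it.

The projective equivalences are given by injective linear maps
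$\iota_n,\iota_n':\R^3\rightarrow\R^4$, which take the cones over $F_n$
and $F_n'$ to the cones over $T_n$ and $T_n'$. Let $E$ be the dual of
$\R^3$, and give $E\oplus E$ its standard Euclidean norm. The images of
$\iota_n$ and $\iota_n'$ span $\R^4$, so
$$U_n=\{(f\circ\iota_n,\,f\circ\iota_n')\mid f\in(\R^4)^*\}$$
is a $4$-dimensional subspace of $E\oplus E$. For $1\leq i\leq 4$, the
functionals which vanish on the $i$-th line form a $2$-dimensional
subspace $N_{i,n}$ of $U_n$.

For each $\theta$, choose a functional which is non-negative on $Q_n$ and
vanishes there exactly on $e_n(\theta)$. Let
$(\sigma_n(\theta),\sigma_n'(\theta))$ be the corresponding element of
$U_n$, scaled to have norm one. Both components are non-zero. Now fix
three distinct angles. We are free to multiply $\iota_n'$ by a positive
constant, and we do this so that the median of
$\|\sigma_n'(\theta)\|/\|\sigma_n(\theta)\|$ over these three angles is
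$1$. After passing to another subsequence, $U_n$ converges to a
$4$-dimensional subspace $U$, and each $N_{i,n}$ converges to a
$2$-dimensional subspace $N_i$ of $U$. We may also assume that
$(\sigma_n(\theta),\sigma_n'(\theta))$ converges for each of the three
fixed angles.

Let $\tau(\theta)=(1,-\cos\theta,-\sin\theta)\in E$. A functional which
is non-negative on the unit disc and vanishes at $\g(\theta)$ is a
multiple of $\tau(\theta)$. Any three of the $\tau(\theta)$ are linearly
independent. Taking a limit point of
$(\sigma_n(\theta),\sigma_n'(\theta))$, we obtain for every $\theta$ a
non-zero element
$$s_\theta=\bigl(\alpha_\theta\,\tau(\theta),\
\alpha'_\theta\,\tau(\phi(\theta))\bigr)\in U.$$
Our normalization prevents $U$ from degenerating, in the following sense:

\begin{lemma} Each of $\alpha_\theta$ and $\alpha_\theta'$ vanishes for
at most two values of $\theta$. Both projections from $U$ to $E$ are
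surjective. \end{lemma}

\begin{proof} By the choice of the median, $\alpha_\theta\neq 0$ for at
least two of the three fixed angles. So the first projection has rank at
least two, and its kernel has dimension at most two. If $\alpha_\theta$
vanished for three angles, this kernel would contain three independent
vectors $(0,\tau(\phi(\theta)))$. Hence $\alpha_\theta$ vanishes at most
twice, and the image of the first projection contains three of the
$\tau(\theta)$. The argument for the second projection is the same.
\end{proof}

Let $V=U^*$, and let $\iota,\iota':\R^3\rightarrow V$ be the transposes
of the two projections. They are injective by Lemma 6.1, and their images
span $V$, so their images are two different hyperplanes. Define analytic
curves in $V$ by
$$a(\theta)=\iota(\g(\theta)),\qquad
b(\theta)=\iota'(\g(\phi(\theta))).$$
Since $\tau(\theta)$ vanishes on $\g(\theta)$ and on its derivative
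$\dot\g(\theta)$, we have
\begin{equation}
s_\theta(a(\theta))=s_\theta(\dot a(\theta))=
s_\theta(b(\theta))=s_\theta(\dot b(\theta))=0.
\end{equation}

Next, we pass to the limit in the four line condition. Fix $\theta$, and
let $v_n\in F_n$ and $w_n\in F_n'$ correspond to the endpoints of
$e_n(\theta)$. Apply the condition to the point of $e_n(\theta)$
represented by $\iota_n(v_n)+\iota_n'(w_n)$. We obtain a unit vector
$(f_n,f_n')$ in one of the $N_{i,n}$ such that $f_n(v_n)+f_n'(w_n)=0$.
Moreover, either $f_n$ has a zero on an edge of $F_n$ containing $v_n$,
or $f_n'$ has a zero on an edge of $F_n'$ containing $w_n$. It follows
that $f_n(v_n)$ and $f_n'(w_n)$ both tend to zero. So one of the $N_i$
contains a non-zero element which vanishes on both $a(\theta)$ and
$b(\theta)$.

One of the four subspaces, which we call $N$, has this property for
infinitely many $\theta$. Let $g_1,g_2$ be a basis of $N$. Then
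$$g_1(a(\theta))\,g_2(b(\theta))-g_2(a(\theta))\,g_1(b(\theta))$$
is an analytic function on the circle with infinitely many zeros, so it
is identically zero. Let $A\subset V$ be the $2$-dimensional subspace
annihilated by $N$. We have shown that $a(\theta)$ and $b(\theta)$ are
always linearly dependent modulo $A$. Each of them lies in $A$ for at
most two values of $\theta$. Thus, on some open interval $I$, there is a
nowhere vanishing analytic function $\beta$ such that
$$z(\theta)=a(\theta)+\beta(\theta)b(\theta)\in A.$$
The curve $a$ meets the image of $\iota'$ at most twice, so after
shrinking $I$ we may assume that $a(\theta)$ is not in this image for
$\theta\in I$. In particular, $z(\theta)\neq 0$.

The derivative $\dot z(\theta)$ also lies in $A$, and by (2), $s_\theta$
vanishes on $z(\theta)$ and $\dot z(\theta)$. If these two vectors were
independent for some $\theta\in I$, they would span $A$ for all $\theta$
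in a subinterval, and there we would have $s_\theta\in N$. By Lemma 6.1,
the first projection of $N$ would then have dimension three, which is
absurd. Hence $z(\theta)$ is a multiple of a fixed vector $z_0$ for all
$\theta\in I$.

Let $\rho$ be a functional on $V$ whose kernel is the image of $\iota'$.
Then $\rho(z(\theta))=\rho(a(\theta))\neq 0$ on $I$, so
$$\beta(\theta)b(\theta)=
\frac{\rho(a(\theta))}{\rho(z_0)}\,z_0-a(\theta).$$
The linear map $x\mapsto \rho(x)z_0/\rho(z_0)-x$ takes values in the
kernel of $\rho$. So there is a linear map $\Lambda:\R^3\rightarrow\R^3$
such that $\Lambda\g(\theta)=\beta(\theta)\g(\phi(\theta))$ for
$\theta\in I$. By analytic continuation, $\Lambda\g(\theta)$ is a
multiple of $\g(\phi(\theta))$ for all $\theta$. The fixed points of
$\phi$ now give four eigenvectors of $\Lambda$, any three of which are
independent, so $\Lambda$ is a scalar. Since $\beta$ does not vanish,
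$\phi$ is the identity on $I$. This contradiction proves the theorem.
\end{proof}

\section{An Example: A Twisted Prism}

Let $D$ be the linear map $(x_1,x_2)\mapsto(x_1,2x_2)$. For $n\geq 5$ and
$j\in\Z/n\Z$, let $\nu_j=(\cos(2\pi j/n),\sin(2\pi j/n))$, and define
$$R_n=\bigl\{(x,t)\in\R^2\times[0,1]\bigm|
\la x,\nu_j\ra\leq 1-t+t\|D\nu_j\|\text{ for all }j\bigr\}.$$
If $\Delta$ is the unit disc, the slice of $R_n$ at height $t$ is the
polygon with outer normals $\nu_j$ circumscribed about the smooth convex
body $(1-t)\Delta+tD\Delta$. Every slice therefore has $n$ sides, so
$R_n$ is combinatorially a prism over an $n$-gon. In particular, it is
simple, and the tiles of a bipolar tiling of $R_n$ would be combinatorial
cubes.

\begin{theorem} For all sufficiently large $n$, the polytope $R_n$ has no
bipolar tiling. \end{theorem}

\begin{proof} Let $F_n$ be the slice at height $0$, and let $F_n'$ be the
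image under $D^{-1}$ of the slice at height $1$. Both are circumscribed
about $\Delta$. The $j$-th side of $F_n$ touches the circle at the angle
$2\pi j/n$. The $j$-th side of $F_n'$ has outer normal $D\nu_j$, so it
touches the circle at the angle $\phi(2\pi j/n)$. A lateral edge joins
the vertex between sides $j$ and $j+1$ of one base to the corresponding
vertex of the other. Thus the sequence $R_n$ is twisted, and the result
follows from Theorems 5.1 and 6.1. \end{proof}

Of course, $R_n$ is combinatorially equivalent to a right prism over a
regular polygon, which does have a bipolar tiling. In the next three
sections we use a fourth dimension to exclude such realizations.

\section{Gluing Polytopes Along Facets}

We shall build polytopes by taking connected sums, as in \cite{RG}. The
following lemma is standard; we include the proof because it is short.

\begin{lemma} Let $P_1$ and $P_2$ be $d$-polytopes, and suppose we are
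given a projective equivalence from a facet of $P_2$ to a facet $F$ of
$P_1$. It extends to a projective equivalence from $P_2$ to a polytope
$P_2'$ such that $P_1\cap P_2'=F$, the union $P_1\cup P_2'$ is a
polytope, and the proper faces of the union are the proper faces of $P_1$
and of $P_2'$ other than $F$. \end{lemma}

\begin{proof} We work with the corresponding cones, in $\R^d\times\R$
with coordinates $(x,t)$. We may assume that both have $F$ as a facet, in
the hyperplane $t=0$, with $t\geq 0$ on $P_1$ and $t\leq 0$ on $P_2$.
Choose $(y,0)$ in the relative interior of $F$, and let $P_2'$ be the
image of $P_2$ under the shear $(x,t)\mapsto(x-\lambda ty,t)$.

As $\lambda\rightarrow\infty$, the extreme rays of $P_2'$ outside $F$
approach the ray through $(y,0)$. So for large $\lambda$ they strictly
satisfy all the facet inequalities of $P_1$ other than $t\geq 0$.
Applying the inverse shear to $P_1$, we see in the same way that the
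extreme rays of $P_1$ outside $F$ strictly satisfy all the facet
inequalities of $P_2'$ other than $t\leq 0$. Hence these two sets of
inequalities together define $P_1\cup P_2'$, and each of them defines the
same facet as before. Every proper face other than $F$ lies in one of
these facets, and the lemma follows. \end{proof}

\section{Forcing a Face to Be Projectively Regular}

Below \cite{Be} and Dobbins \cite{Do} showed that any polygon with
algebraic vertices can be prescribed, up to projective equivalence, as a
face of a $4$-polytope. We need only regular polygons, but we also need
the polygon to be the base of a pyramidal facet, and we need it to remain
prescribed after gluing along that facet. We therefore give a direct
construction. It passes the polygon around a ring of five prisms, so that
it comes back rotated. The device which carries the projective type
across each prism is the transmitter of Richter-Gebert \cite{RG}.

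\begin{lemma} Let $n\geq 4$, and consider a convex $n$-gon whose vertices
are labelled by $\Z/n\Z$ in cyclic order. If a projective transformation
of the plane takes vertex $j$ to vertex $j+1$ for every $j$, then the
polygon is projectively regular. \end{lemma}

\begin{proof} Let $u_j\in\R^3$ be the vertices, and let $g$ be an
invertible linear map with $gu_j=\lambda_ju_{j+1}$. Up to scale there is
one linear dependence among four consecutive vertices, and its
coefficients alternate in sign. So the $\lambda_j$ all have the same
sign, which we may take to be positive. Every $u_j$ is an eigenvector of
$g^n$, so $g^n$ is a positive scalar. Rescaling $g$ and the $u_j$ by
positive factors, we may assume that $g^n=1$ and $u_j=g^ju_0$.

Now $g$ preserves an inner product, and it fixes the non-zero vector
$\sum u_j$. On the orthogonal plane it has order $n$, so it is a
rotation. Thus the $u_j$ are the vertices of a regular $n$-gon, and by
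assumption they are in cyclic order. \end{proof}

\begin{con} From now on, $n$ is a prime which is at least $7$. We fix an
integer $k$ with $n/4<k<n/2$. Note that $5k$ is invertible modulo $n$.
\end{con}

Let $\psi=2\pi k/n$ and $c=1+2\cos\psi$, so that $c<1$. Define
$M:\R^3\rightarrow\R^3$ by
$$M(p,q,r)=(q+cp,\ r-cp,\ p).$$
Its characteristic polynomial is
$$X^3-cX^2+cX-1=(X-1)(X^2-2X\cos\psi+1),$$
and it fixes the vector $(1,1-c,1)$, whose coordinates are positive. On a
complementary plane it is conjugate to rotation by $\psi$. Adding the
fixed vector to a small regular $n$-gon in that plane, we obtain a
projectively regular $n$-gon whose vertices $(p_j,q_j,r_j)$ have positive
coordinates and satisfy
$$M(p_j,q_j,r_j)=(p_{j+k},q_{j+k},r_{j+k}).$$

Let $\epsilon_i$, for $i\in\Z/5\Z$, be the standard basis of $\R^5$, and
set
$$u_{i,j}=p_j\epsilon_i+q_j\epsilon_{i+1}+r_j\epsilon_{i+2}.$$
These $5n$ vectors span $\R^5$ and lie in the positive orthant, so they
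generate the cone over a $4$-polytope $X_n$. Let $A_i$ be the polygon
with vertices $u_{i,j}$, for $j\in\Z/n\Z$.

\begin{lemma} The convex hull of $A_i$ and $A_{i+1}$ is a facet of $X_n$.
It is projectively equivalent to $G\times[0,1]$ for an $n$-gon $G$, and
its lateral edges join $u_{i,j}$ to $u_{i+1,j+k}$. \end{lemma}

\begin{proof} The coefficient of $\epsilon_{i+4}$ is zero on $A_i$ and
$A_{i+1}$, and positive on the other three polygons. By the definition of
$M$,
$$u_{i+1,j+k}=u_{i,j}+p_j\,o_i,\qquad\text{where }
o_i=-\epsilon_i+c\,\epsilon_{i+1}-c\,\epsilon_{i+2}+\epsilon_{i+3}.$$
With respect to the independent vectors
$\epsilon_i,\epsilon_{i+1},\epsilon_{i+2},o_i$, the coordinates of
$u_{i,j}/p_j$ and $u_{i+1,j+k}/p_j$ are $(1,q_j/p_j,r_j/p_j,0)$ and
$(1,q_j/p_j,r_j/p_j,1)$. Take $G$ to be the polygon with vertices
$(q_j/p_j,r_j/p_j)$. \end{proof}

Using Lemma 8.1, glue a copy of $\pyr(G)\times[0,1]$ to each of these
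five facets, along its facet $G\times[0,1]$. Call the result $Y_n$. The
$i$-th copy has two new vertices: the apex $y_i$ of a pyramid over $A_i$,
and the apex $y_i'$ of a pyramid over $A_{i+1}$. For all $i$ and $j$, the
following are faces of $Y_n$:
\begin{enumerate}
\item[(a)] the $n$-gon $A_i$,
\item[(b)] a quadrilateral with vertices $u_{i,j}$, $u_{i+1,j+k}$, $y_i'$,
$y_i$,
\item[(c)] a facet which is a triangular prism, with triangles
$u_{i,j}\,u_{i,j+1}\,y_i$ and $u_{i+1,j+k}\,u_{i+1,j+k+1}\,y_i'$.
\end{enumerate}
The pyramid over $A_0$ with apex $y_0$ is also a facet of $Y_n$. We call
it the \emph{free facet}. It is not in the above list, so the faces
(a)--(c) survive when we glue along it.

\begin{prop} Suppose that a $4$-polytope has distinct vertices $u_{i,j}$,
$y_i$, $y_i'$ which form faces of the combinatorial types (a), (b) and
(c). Then its face $A_0$ is projectively regular. \end{prop}

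\begin{proof} View the vertices as vectors in $\R^5$, and fix $i$. Let
$S_i$ be the $3$-dimensional span of $A_i$, and $J_i$ the span of $y_i$
and $y_i'$. The facet in (c) spans the same hyperplane as its four
vertices $u_{i,j}$, $u_{i,j+1}$, $y_i$, $y_i'$. Thus $S_i+J_i$ contains
the hyperplanes of $n$ different facets, and so $\R^5=S_i\oplus J_i$.
Similarly, $\R^5=S_{i+1}\oplus J_i$.

Projection along $J_i$ is therefore an isomorphism from $S_i$ to
$S_{i+1}$. By (b), it takes $u_{i,j}$ to a multiple of $u_{i+1,j+k}$. The
composition of the five isomorphisms is an automorphism of $S_0$ which
takes each $u_{0,j}$ to a multiple of $u_{0,j+5k}$. Some power of it
takes each $u_{0,j}$ to a multiple of $u_{0,j+1}$, so Lemma 9.1 applies.
\end{proof}

\section{Combinatorial Types with No Bipolar Tiling}

With $D$ as in section 7, let
$$Q_n=\conv\bigl((G_n\times\{0\})\cup(DG_n\times\{1\})\bigr)
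\subset\R^3.$$
This is a prismoid. Its bases $T$ and $T'$ inherit their labels from
$G_n$, and both are projectively regular. The $4$-polytope $\pyr(Q_n)$
has facets $\pyr(T)$ and $\pyr(T')$. Each is projectively equivalent to
the free facet of $Y_n$, by a map which takes the $j$-th vertex of the
base to $u_{0,j}$. Glue a copy of $Y_n$ to each of them, and call the
result $P_n$. It is a $4$-polytope with $10n+19$ vertices, and $Q_n$ is
one of its facets.

\begin{theorem} For all sufficiently large primes $n$, no polytope which
is combinatorially equivalent to $P_n$, or to an iterated pyramid over
$P_n$, has a bipolar tiling. \end{theorem}

\begin{proof} Suppose that for infinitely many primes $n$ there is such a
polytope with a bipolar tiling. Let $\tilde Q_n$ be its face
corresponding to $Q_n$. By Theorem 5.1, $\tilde Q_n$ satisfies the four
line condition. To reach a contradiction with Theorem 6.1, we show that
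the sequence $\tilde Q_n$ is twisted.

Apply Proposition 9.1 to the $4$-face corresponding to $P_n$, once for
each copy of $Y_n$. It shows that both bases of $\tilde Q_n$ are
projectively regular. So we may take $F_n=F_n'=G_n$, with projective
equivalences which respect the labels, and property (i) holds.

Property (ii) now depends only on which pairs of labels are joined by
lateral edges, so we may check it in $Q_n$. Let
$\nu=(\cos\theta,\sin\theta)$. The vertices of $G_n$ at which
$\la\cdot,\nu\ra$ is greatest have arguments within $\pi/n$ of $\theta$.
The vertices $Dy$ of $DG_n$ at which it is greatest are those for which
$y$ maximizes $\la\cdot,D\nu\ra$ on $G_n$, and the argument of such a $y$
is within $\pi/n$ of $\phi(\theta)$. The convex hull of these vertices of
the two bases is a face of $Q_n$, because for a suitable $\mu$ it is the
set on which $\la x,\nu\ra+\mu t$ is greatest. This face meets both
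bases, so it contains a lateral edge, which we take as $e_n(\theta)$.
\end{proof}

The two statements of the introduction follow. Polygons have bipolar
tilings by the example in section 2, and Theorems 7.1 and 10.1 give
polytopes with none in every dimension $d\geq 3$. Every combinatorial
type of dimension three has a realization with a bipolar tiling by
\cite[Theorem C]{P1}, and Theorem 10.1 shows that this fails in every
dimension $d\geq 4$.

\section{Antiprisms}

By \cite[Theorem 3.2]{Do}, a combinatorial type has an antiprism if and
only if it has two realizations $P'$ and $P$, with the origin in their
interiors, which are \emph{balanced} in the following sense. Let $N(F)$
be the normal cone of the face $F$ in $P'$. Then, for non-empty faces $F$
and $G$, the relative interior of $N(F)$ meets the relative interior of
the face $G$ of $P$ exactly when $F\subseteq G$.

\begin{prop} If a combinatorial type has an antiprism, then it has a
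realization with a bipolar tiling. \end{prop}

\begin{proof} Let $P'$ and $P$ be balanced. The polytopes
$C_v=N(v)\cap P$ tile $P$. The non-empty faces of $C_v$ correspond to the
pairs consisting of a face of $N(v)$ and a face of $P$ whose relative
interiors meet. So they are the sets $N(F)\cap G$ with
$v\in F\subseteq G$, and they are ordered like the intervals $[F,G]$.
Thus $C_v$ is bipolar, and its poles are $v$ and the origin. \end{proof}

\begin{cor*} For all sufficiently large primes $n$, the $4$-polytope
$P_n$ has no antiprism. \end{cor*}

So Theorem 10.1 contains the negative answer to Lindstr\"om's question
which was first obtained in \cite{Do}.

The polytopes $R_n$ and $P_n$ are explicit, but the proof of Theorem 6.1
is by compactness, and does not say how large $n$ must be. It would be
interesting to have an effective bound, and to know the least number of
vertices of a $3$-polytope with no bipolar tiling. One may also ask
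whether the converse of Proposition 11.1 holds. The cones $L_v$ of a
bipolar tiling are not required to form a normal fan, so there could be
combinatorial types which have a bipolar tiling but no antiprism.

\begin{thebibliography}{RG}

\bibitem[Be]{Be} A. Below, \emph{Complexity of triangulation}, doctoral
thesis, ETH Z\"urich, 2002.

\bibitem[BG]{BG} M. Bern and J. R. Gilbert, \emph{Drawing the planar
dual}, Inform. Process. Lett. \textbf{43} (1992), 7--13.

\bibitem[Br]{Br} M. N. Broadie, \emph{A theorem about antiprisms}, Linear
Algebra Appl. \textbf{66} (1985), 99--111.

\bibitem[BP]{BP} V. M. Buchstaber and T. E. Panov, \emph{Toric Topology},
Mathematical Surveys and Monographs 204, Amer. Math. Soc., 2015.

\bibitem[Do]{Do} M. G. Dobbins, \emph{Antiprismless, or: Reducing
combinatorial equivalence to projective equivalence in realizability
problems for polytopes}, arXiv:1307.0071.

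\bibitem[Li]{Li} B. Lindstr\"om, \emph{Problem P73}, Aequationes Math.
\textbf{6} (1971), 113.

\bibitem[P1]{P1} J. Pavl\'{\i}k, \emph{Face lattices of polytopes and
bipolar polytopes}, arXiv:2611.13896.

\bibitem[P2]{P2} J. Pavl\'{\i}k, \emph{Thales's theorem in higher
dimensions}, arXiv:2611.14277.

\bibitem[RG]{RG} J. Richter-Gebert, \emph{Realization Spaces of
Polytopes}, Lecture Notes in Mathematics 1643, Springer, 1996.

\bibitem[Z]{Z} G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate
Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
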